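# A uniform version of Iyama's finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Λ be an artin algebra and X a finitely generated Λ-module. By Iyama's theorem, in the form given by Ringel, there is a module Y such that the global dimension of End(X ⊕ Y) is at most the length of X. Taking X = Λ ⊕ DΛ bounds the representation dimension of Λ by twice the length of Λ. We show that in this case the length can be eliminated: an artin algebra of Loewy length ℓ ≥ 3 has representation dimension at most ℓ(ℓ+1)/2 − 1. We also construct, for every ℓ ≥ 2, an algebra of Loewy length ℓ and representation dimension at least 2ℓ − 1. In particular, the largest representation dimension of an algebra with radical cube zero is 5. For arbitrary X over an algebraically closed field, we halve the bound of Iyama and Ringel.

The purpose of this note is to bound the representation dimension by the Loewy length alone, independently of the number of simple modules and of the size of the radical layers. Auslander [A] did this for self-injective algebras, using the modules Λ/Jⁱ, where J is the radical. In general the injective modules have to be added. The constructions of [I1, R1, C] then pass to submodules or factor modules whose endomorphism rings are not under control, so that only their length ends the process. We proceed differently and enlarge the modules Λ/Jⁱ inside their injective envelopes, one socle layer at a time.

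Sections 1 to 5 prove the upper bound; the induction in section 3 is modelled on Auslander's. Section 6 gives the lower bound, using the method of Rouquier, Krause–Kussin and Oppermann. Section 7 treats arbitrary modules and builds on [R1]. For ℓ ≥ 4 we do not determine the optimal bound.

## 1. Preliminaries

Let Λ be an artin algebra over a commutative artinian ring k, with duality D, radical J and Loewy length ℓ ≥ 2. Modules are finitely generated left modules, and $gf$ means first $f$, then $g$. The representation dimension rep.dim Λ is the least global dimension of End(M), where M is a generator and a cogenerator.

For a module Z and $1\le t\le \ell$, put
$$Z[t]=\{z\in Z\mid J^tz=0\},\qquad P_t=\Lambda/J^t,\qquad Q_t=D(\Lambda/J^t).$$
Thus add $Q_t$ consists of the injective $\Lambda/J^t$-modules.

We call Z **t-saturated** if $Z[t]$ belongs to add $Q_t$. This property passes to direct sums and direct summands. All modules are 1-saturated, and injective modules are t-saturated for all t. Since $Q_t[s]=Q_s$ for $s\le t$, a t-saturated module is s-saturated for all $s\le t$.

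For a module U with injective envelope I(U), let
$$\sigma_tU=U+I(U)[t].$$
This construction commutes with direct sums.

**Proposition.**

1. *The module $\sigma_tU$ is t-saturated, and $J^j\sigma_tU=J^jU$ for $j\ge t$. If U is t-saturated, then $\sigma_tU=U$.*
2. *Let Z be t-saturated, and let U be a submodule of N with $N=U+N[t]$. Then every map $U\to Z$ extends to N. This applies in particular to $N=\sigma_tU$.*
3. *Let $\beta\colon B\to Z$ be a map between t-saturated modules. If the inclusion $Z[t]\to Z$ factors through β, then the kernel of β is t-saturated.*

Proof. (1) We have $(\sigma_tU)[t]=I(U)[t]$, and $J^t$ annihilates this module. This gives the first two assertions. The submodule $U[t]$ of $I(U)[t]$ is essential. If it is injective over $\Lambda/J^t$, it is therefore all of $I(U)[t]$.

(2) The given map sends $U\cap N[t]$ into $Z[t]$, which is injective over $\Lambda/J^t$. So its restriction to $U\cap N[t]$ extends to $N[t]$. The maps on U and on $N[t]$ agree on the intersection, hence define a map on N.

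(3) The map $B[t]\to Z[t]$ is a split epimorphism with kernel $(\operatorname{Ker}\beta)[t]$. ∎

## 2. The module M

For $1\le s<h\le i\le\ell$ we define
$$N^s_{ih}=\sigma_s\bigl(\sigma_{s+1}P_i/J^hP_i\bigr).$$
This module contains $P_i/J^hP_i=P_h$. The modules $P_h$ and $N^s_{ih}$ will be called the **marked modules of height h**, and in each of them $n$ denotes the unit element of $P_h$.

By Proposition 1, the module $N=N^s_{ih}$ is s-saturated and annihilated by $J^h$. By construction,
$$N=\Lambda n+N[s]+(\text{a homomorphic image of a module in add }Q_{s+1}).\tag{$*$}$$
In particular, $N=\Lambda n+N[s+1]$.

For $1\le t\le\ell$, let
$$\mathcal C_t=\operatorname{add}\{\,P_1,\dots,P_\ell,\quad Q_1,\dots,Q_t,\quad N^s_{ih}\text{ with }s<t\,\}.$$
Let M be the direct sum of all the modules $P_h$, $Q_t$ and $N^s_{ih}$, so that add $M=\mathcal C_\ell$. It is a generator and a cogenerator, since $P_\ell=\Lambda$ and $Q_\ell=D\Lambda$. We will use three observations.

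(a) For $j\ge t$, the module $\sigma_tP_j$ belongs to $\mathcal C_t$. It equals $P_j$ if $t=1$, and $N^{t-1}_{jj}$ otherwise.

(b) An indecomposable module in add M which is not in $\mathcal C_t$ is t-saturated. It is a summand of some $Q_s$ with $s>t$, or of some $N^s_{ih}$ with $s\ge t$.

(c) An indecomposable module in add M which is not in $\mathcal C_{\ell-1}$ is injective, since $N^{\ell-1}_{\ell\ell}=I(\Lambda)$.

Now fix $t<\ell$. For a module Z and $t<i\le \ell$, put
$$W_i(Z)=\{f(1)\mid f\in\operatorname{Hom}(\sigma_{t+1}P_i,Z)\},\qquad W_{\ell+1}(Z)=Z.$$

**Proposition.** *The sets $W_i(Z)$ are submodules of Z, and $W_i(Z)\subseteq W_{i+1}(Z)$. Assume that Z is t-saturated and $J^jZ=0$. Let N be a marked module of height $h\ge j$. Then*
$$\{f(n)\mid f\in \operatorname{Hom}(N,Z)\}=\begin{cases}W_i(Z)&\text{if }N=N^t_{ih},\\ W_{\ell+1}(Z)&\text{if }N=P_h,\text{ or }N=N^s_{ih}\text{ with }s<t.\end{cases}$$

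Proof. For $\lambda\in\Lambda$, the endomorphism $1\mapsto\lambda$ of $P_i$ extends to $\sigma_{t+1}P_i$, by Proposition 1(2). Hence $W_i(Z)$ is a submodule. Likewise, the projection $P_{i+1}\to P_i$ extends to a map $\sigma_{t+1}P_{i+1}\to\sigma_{t+1}P_i$. This gives the inclusions.

Let $N=N^t_{ih}$. A map $\sigma_{t+1}P_i\to Z$ vanishes on $J^hP_i$, and the induced map on $\sigma_{t+1}P_i/J^hP_i$ extends to N by Proposition 1(2). Conversely, every map $N\to Z$ can be composed with the canonical map $\sigma_{t+1}P_i\to N$.

In the remaining cases, $N=\Lambda n+N[t]$. Every $z\in Z$ defines a map $\Lambda n=P_h\to Z$, and this map extends to N. ∎

What matters in the next section is that the submodules $W_i(Z)$ form a chain.

## 3. Approximations

Recall that $\beta\colon B\to Z$ is a right $\mathcal C$-approximation if B belongs to $\mathcal C$ and every map from a module in $\mathcal C$ to Z factors through β.

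**Proposition.** *Let $1\le t<\ell$, and let $\mathcal C$ be either $\mathcal C_t$ or $\mathcal C_{t+1}$. Let Z be a t-saturated module with $J^jZ=0$, where $t\le j\le\ell$. Then there is a right $\mathcal C$-approximation $\beta\colon B\to Z$ such that B is t-saturated and $J^jB=0$. Its kernel K is t-saturated, and if $j>t$, then β can be chosen with $J^{j-1}K=0$.*

Proof. Since $Z[t]$ belongs to $\mathcal C$, the kernel of any such approximation is t-saturated, by Proposition 1(3). We construct β by induction on j. If $j=t$, then Z lies in add $Q_t$, and we take the identity.

Let $j>t$. For a module U annihilated by $J^j$, write $\overline U=U/U[j-1]$. This is a semisimple module. We treat the case $\mathcal C=\mathcal C_{t+1}$ first.

*Reduction.* Call a module U with $J^jU=0$ **reduced** if every map $Q_{t+1}\to U$ has image in $U[j-1]$. For $j>t+1$ this is automatic. For $j=t+1$ it holds whenever U has no non-zero summand in add $Q_{t+1}$. Indeed, a map from an indecomposable summand Q of $Q_{t+1}$ to U is then not injective, so it kills the simple socle of Q, and this socle contains $J^tQ$.

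Thus every module annihilated by $J^j$ is the direct sum of a reduced module and a module in add $Q_{t+1}$. On the second summand we use the identity as approximation. So we may assume that Z is reduced. Then every map $Q_s\to Z$ with $s\le t+1$ has image in $Z[j-1]$, and $(*)$ gives:

> $(**)$ If N is one of the marked modules listed in $\mathcal C$, and $f\colon N\to Z$ satisfies $f(n)\in Z[j-1]$, then the image of f lies in $Z[j-1]$.

*Covering $\overline Z$.* For $j\le i\le\ell+1$, let $V_i(U)$ be the image of $W_i(U)$ in $\overline U$. Put $L_i=N^t_{ij}$ for $i\le\ell$, and $L_{\ell+1}=\sigma_tP_j$. These are t-saturated marked modules of height j in $\mathcal C$. By Proposition 2, if U is t-saturated and $J^jU=0$, then $V_i(U)$ is the set of the elements $\overline{f(n)}$ with $f\colon L_i\to U$.

The submodules $V_i(Z)$ form a chain in the semisimple module $\overline Z$. So there is a decomposition $\overline Z=\bigoplus_aS_a$ into simple modules such that every $V_i(Z)$ is a sum of some of the $S_a$. Let $i(a)$ be the least i with $S_a\subseteq V_i(Z)$.

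Fix a, and write $L=L_{i(a)}$. Choose a primitive idempotent e, an element $0\ne\overline z\in eS_a$, and a map $f\colon L\to Z$ with $\overline{f(n)}=\overline z$. The decomposition $\Lambda=\Lambda e\oplus\Lambda(1-e)$ induces a decomposition $L=L'\oplus L''$ with $en\in L'$ and $(1-e)n\in L''$. Write $L'=B_a\oplus Q$, with $B_a$ reduced and Q in add $Q_{t+1}$. Let $\pi\colon L\to B_a$ be the projection and $b=\pi(n)$. Then $b=\pi(en)=eb$.

Since $B_a$ is reduced, $(*)$ shows that $\overline b$ generates $\overline{B_a}$. Hence $\overline{B_a}$ is a factor module of $\Lambda e/Je$, and $\overline{B_a}=V_{i(a)}(B_a)$. Since $f(Q)\subseteq Z[j-1]$, we have
$$\overline{f(b)}=\overline{f(en)}=\overline z.$$
So the restriction of f to $B_a$ induces an isomorphism $\overline{B_a}\to S_a$.

Let $B'=\bigoplus_aB_a$, and let $\beta'\colon B'\to Z$ be given by these restrictions. Then β′ induces an isomorphism $\overline{B'}\to\overline Z$, and this isomorphism maps $V_i(B')$ onto $V_i(Z)$ for every i.

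*The approximation.* The module $Z[j-1]$ is t-saturated, since it contains $Z[t]$. By induction it has a right $\mathcal C$-approximation $\beta''\colon B''\to Z[j-1]$, with $B''$ t-saturated and $J^{j-1}B''=0$. We claim that
$$\beta=(\beta',\beta'')\colon B'\oplus B''\to Z$$
is as required.

Maps to Z from the modules $Q_s$ with $s\le t+1$, or from marked modules of height less than j, have image in $Z[j-1]$. So they factor through β″.

Let N be one of the marked modules listed in $\mathcal C$, of height at least j, and let $f\colon N\to Z$. By Proposition 2, there is an index i such that the elements $\overline{g(n)}$ form the set $V_i(Z)$ as g runs through Hom(N, Z), and the set $V_i(B')$ as g runs through Hom(N, B′). Hence there is $g\colon N\to B'$ with $(f-\beta'g)(n)\in Z[j-1]$. By $(**)$, the map $f-\beta'g$ has image in $Z[j-1]$, so it factors through β″. Thus β is a right $\mathcal C$-approximation.

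If $(b',b'')$ lies in the kernel of β, then $\beta'(b')\in Z[j-1]$. Since β′ is injective on $\overline{B'}$, we get $b'\in B'[j-1]$. Therefore $J^{j-1}K=0$.

*The case $\mathcal C=\mathcal C_t$.* Now all the marked modules listed in $\mathcal C$ satisfy $N=\Lambda n+N[t]$, and the modules $Q_s$ listed in $\mathcal C$ are annihilated by $J^t$. So $(**)$ holds without any reduction. We use the same construction with $i(a)=\ell+1$ and $B_a=L'$ for all a. Only the second case of Proposition 2 occurs in the verification. ∎

## 4. Projective dimensions over Γ

Let Γ = End(M). We regard finitely generated right Γ-modules as contravariant functors on add M. The projective ones are the modules Hom(M, B) with B in add M. Define:

- $p_t$, the supremum of the projective dimensions of the Γ-modules which vanish on $\mathcal C_t$ (with $p_\ell=0$);
- $q_t$, the supremum of the projective dimensions of the modules Hom(M, Z), where Z is t-saturated.

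**Proposition.** *For $1\le t<\ell$, the following hold.*

1. $p_{\ell-1}\le2$.
2. $p_t\le q_t+2$.
3. $q_t\le\ell-t-1+\max(1,p_{t+1})$.
4. $\operatorname{gl.dim}\Gamma\le q_1+2$.

Proof. (1) By observation (c), it suffices to consider the top S of Hom(M, I), where I is indecomposable injective and not in $\mathcal C_{\ell-1}$. Apply Proposition 3 with $t=\ell-1$, $j=\ell$ and $\mathcal C=\mathcal C_{\ell-1}$. We obtain an approximation $\beta\colon B\to I$ whose kernel K is $(\ell-1)$-saturated and annihilated by $J^{\ell-1}$. Thus K belongs to add $Q_{\ell-1}$.

A non-invertible map $I'\to I$, with I′ indecomposable injective, kills the socle of I′. Its image therefore lies in $I[\ell-1]$, which belongs to $\mathcal C_{\ell-1}$, so the map factors through β. Since β is not a split epimorphism, the image of Hom(M, β) is exactly the radical of Hom(M, I). We obtain the projective resolution
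$$0\to\operatorname{Hom}(M,K)\to\operatorname{Hom}(M,B)\to\operatorname{Hom}(M,I)\to S\to0.$$

(2) Let F vanish on $\mathcal C_t$, and let $\operatorname{Hom}(M,B_0)\to F$ be a projective cover, with kernel F′. No indecomposable summand of $B_0$ lies in $\mathcal C_t$. So $B_0$ is t-saturated, by (b). By Proposition 3 there is a right $\mathcal C_t$-approximation $\beta\colon B\to B_0$ with B t-saturated. It belongs to F′, because $F(B)=0$.

The module F′ is generated by finitely many maps $N\to B_0$ with N indecomposable in add M. Those with N in $\mathcal C_t$ may be replaced by β, and for the others N is t-saturated by (b). Hence F has a projective presentation given by a map $\gamma\colon B_1\to B_0$, such that $B_1$ is t-saturated and β factors through γ. By Proposition 1(3), Ker γ is t-saturated. As Hom(M, Ker γ) is a second syzygy of F, the assertion follows.

(3) Put $c=\max(1,p_{t+1})$. Let Z be t-saturated with $J^jZ=0$, where $j>t$. We show by induction on j that
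$$\operatorname{proj.dim}\operatorname{Hom}(M,Z)\le j-t-1+c.$$
The right $\mathcal C_{t+1}$-approximation of Proposition 3 gives an exact sequence
$$0\to\operatorname{Hom}(M,K)\to\operatorname{Hom}(M,B)\to\operatorname{Hom}(M,Z)\to F\to0,$$
where F vanishes on $\mathcal C_{t+1}$. Therefore
$$\operatorname{proj.dim}\operatorname{Hom}(M,Z)\le\max\bigl(1+\operatorname{proj.dim}\operatorname{Hom}(M,K),\ p_{t+1}\bigr).$$
If $j=t+1$, then K lies in add $Q_t$, and the right hand side is at most c. If $j>t+1$, we apply the induction hypothesis to K, which is t-saturated and annihilated by $J^{j-1}$.

(4) Every Γ-module has a second syzygy of the form Hom(M, Z), and every Λ-module is 1-saturated. ∎

## 5. Theorem

**Theorem.** *Let Λ be an artin algebra of Loewy length $\ell\ge3$, and let $X=\Lambda\oplus D\Lambda$. Then there is a Λ-module Y such that*
$$\operatorname{gl.dim}\operatorname{End}(X\oplus Y)\le\binom{\ell+1}2-1.$$
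*In particular, $\operatorname{rep.dim}\Lambda\le\binom{\ell+1}2-1$.*

The proof gives the same bound for any X in add M, for example for the direct sum of all the modules $\Lambda/J^t$ and $D(\Lambda/J^t)$. We do not assert that the endomorphism ring is quasi-hereditary.

Proof. We take Y = M, so that End(X ⊕ Y) is Morita equivalent to Γ. Put $c_u=\binom{u+2}2-1$. Then $c_1=2$ and $c_u=c_{u-1}+u+1$.

By Proposition 4(1), $p_{\ell-1}\le c_1$. Let $2\le u\le\ell-1$, and assume that $p_{\ell-u+1}\le c_{u-1}$. Then parts (2) and (3) give
$$p_{\ell-u}\le q_{\ell-u}+2\le(u-1)+c_{u-1}+2=c_u.$$
For $u=\ell-1$ we obtain $q_1+2\le c_{\ell-1}=\binom{\ell+1}2-1$. Now apply part (4). ∎

For ℓ = 2, Proposition 4 gives $q_1\le1$, and we recover Auslander's bound 3.

Let ρ(ℓ) be the supremum of the representation dimensions of all artin algebras of Loewy length ℓ. Together with the next section, the theorem has the following consequences.

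**(1)** *The number ρ(ℓ) is finite, and for $\ell\ge3$,*
$$2\ell-1\le\rho(\ell)\le\binom{\ell+1}2-1.$$

**(2)** *An artin algebra with radical cube zero has representation dimension at most 5, and this bound is attained.*

**(3)** *The inequality $\operatorname{rep.dim}\Lambda\le\ell+1$, known for various classes of algebras (see [R2]), fails in every Loewy length $\ell\ge3$.*

We have $\rho(\ell)=2\ell-1$ for ℓ = 2, 3. We have not been able to decide whether this holds for all ℓ. The first open case is $7\le\rho(4)\le9$.

## 6. A lower bound

**Proposition.** *Let k be an algebraically closed field and $\ell\ge2$. There is a finite-dimensional k-algebra of Loewy length ℓ whose representation dimension is at least $2\ell-1$.*

Proof. Put $d=2\ell-3$ and $R=k[x_0,\dots,x_d]$. Let $R_u$ be the homogeneous component of degree u, with $R_u=0$ for $u<0$. Polynomials act on the dual spaces by $(r\varphi)(f)=\varphi(rf)$, giving maps $R_u\times DR_v\to DR_{v-u}$.

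*The algebra.* We describe Λ as a k-category with objects $0,1,\dots,d$; its modules are the contravariant functors. Let $E=\{2,\dots,\ell-1\}$, and put
$$\Lambda(a,b)=\begin{cases}R_{b-a}&\text{if }a,b\in E\text{ or }a,b\notin E,\\ DR_{a-b}&\text{if }a\in E,\ b\notin E,\\ 0&\text{if }a\notin E,\ b\in E.\end{cases}$$
Composition is given by the multiplication of R and by its action on the dual spaces.

A non-zero product of radical morphisms passes through distinct objects. These lie either all outside E, or all in $E\cup\{0,1\}$. Each of the two sets has ℓ elements, so $J^\ell=0$. A product of non-zero polynomials passing through all objects outside E is non-zero. Thus the Loewy length is ℓ.

For $0\le j\le d$, define a module $X_j$ by
$$X_j(a)=R_{j-a}\quad(a\notin E),\qquad X_j(a)=DR_{a-j}\quad(a\in E),$$
again with the structure maps given by multiplication and by the action on the dual spaces. For $j\notin E$ this is the projective module $\Lambda(-,j)$. For $j\in E$ it is the injective module $D\Lambda(j,-)$.

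Multiplication by $r\in R_{j-i}$ is a homomorphism $X_i\to X_j$. Hence, for any Λ-module Z,
$$\Phi Z=\bigoplus_{j=0}^d\operatorname{Hom}(X_j,Z)$$
is a right module over the Beilinson algebra $\mathcal B=\operatorname{End}(T)$, where $T=\bigoplus_{j=0}^d\mathcal O(j)$ on $\mathbb P^d$.

*Point modules.* For a point $p\in\mathbb P^d$, fix homogeneous coordinates. Let $Z_p$ be the Λ-module with $Z_p(a)=k$ for $a\notin E$ and $Z_p(a)=0$ for $a\in E$, on which a polynomial r acts as $r(p)$. We claim that $\operatorname{Hom}(X_j,Z_p)$ is spanned by evaluation at p.

For $j\notin E$ this is Yoneda's lemma. For $j\in E$, a homomorphism is a pair of linear forms $\psi_0$ on $R_j$ and $\psi_1$ on $R_{j-1}$ such that
$$\psi_0(xf)=x(p)\psi_1(f)\qquad(x\in R_1,\ f\in R_{j-1}).$$
Choose $y\in R_1$ with $y(p)=1$. If $x(p)=0$ and $f\in R_{j-2}$, then $\psi_1(xf)=\psi_0(yxf)=0$. So $\psi_1$ is a multiple of evaluation at p, and it determines $\psi_0$. This proves the claim, and shows that $\Phi Z_p\cong\operatorname{Hom}(T,\mathcal O_p)$, where $\mathcal O_p$ is the skyscraper sheaf.

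*Resolutions.* Let G be any Λ-module with all $X_j$ in add G. We show that $\operatorname{Hom}(G,Z_p)$ has projective dimension at least d over End(G), for a suitable p.

By Beilinson's theorem [B], the functor $\operatorname{RHom}(T,-)$ is an equivalence from $D^b(\operatorname{coh}\mathbb P^d)$ to $D^b(\operatorname{mod}\mathcal B)$. Let $\mathcal G$ be the complex corresponding to ΦG, and choose p such that all cohomology sheaves of $\mathcal G$ are free near p.

Suppose that $\operatorname{Hom}(G,Z_p)$ has a projective resolution of length m. Evaluating it at the $X_j$, we get an exact sequence
$$0\to\Phi G_m\to\dots\to\Phi G_0\to\Phi Z_p\to0$$
with all $G_i$ in add G. Transport it to $\mathbb P^d$ and localize at p. Over the regular local ring $A=\mathcal O_{\mathbb P^d,p}$, the complex $\mathcal G_p$ is a direct sum of shifted free modules. So the residue field k is an iterated extension of $m+1$ such direct sums.

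A map in $D^b(\operatorname{mod}A)$ which is zero on cohomology has zero composite with every map from a shifted free module. By induction on m, any composite of $m+1$ such maps starting at k is zero (the ghost lemma, see [Rq2]). Apply this to the connecting maps
$$k\to\Omega k[1]\to\dots\to\Omega^{m+1}k[m+1]$$
of a free resolution, where the brackets now denote shifts. It follows that $d=\operatorname{proj.dim}_Ak\le m$.

Finally, let G be a generator and a cogenerator. Then all $X_j$ lie in add G. An injective copresentation of $Z_p$ shows that $\operatorname{Hom}(G,Z_p)$ is a second syzygy. Since $d\ge1$, we obtain
$$\operatorname{gl.dim}\operatorname{End}(G)\ge d+2=2\ell-1.\qquad∎$$

**Warning.** The theorem of section 5 has no analogue for arbitrary X; this phenomenon is known from [I2, section 4.6]. To see it here, restrict $X_0,\dots,X_d$ to the objects 0 and 1, and let X be the direct sum of the restrictions. This is a module over a generalized Kronecker algebra, which has Loewy length 2. The argument above gives gl.dim End(X ⊕ Y) ≥ d for every Y.

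## 7. Arbitrary modules

For arbitrary X, we improve the estimate for Iyama's own algebra. Let ‖X‖ be the number of composition factors of X, where a simple module S is counted once if $k\to\operatorname{End}(S)$ is surjective, and twice otherwise. Then ‖X‖ is at most the length of X over k. If k is an algebraically closed field, it equals the length of X over Λ.

We recall the following from [R1, sections 1–3]. Put $M_1=X$, and let $M_{i+1}$ be the sum of the images of the radical endomorphisms of $M_i$. Let $d(X)$ be the largest i with $M_i\ne0$. In this section $M=\bigoplus_iM_i$ and Γ = End(M).

The *layer* of an indecomposable summand N of M is the largest i such that N is a summand of $M_i$. For N of layer i, let αN be the sum of the images of the radical maps $M_i\to N$. Then:

- αN is a direct summand of $M_{i+1}$;
- the modules $N/\alpha N$ are non-zero, and their direct sum, over the isomorphism classes of layer i, is a direct summand of $M_i/M_{i+1}$;
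- the Γ-module $\Delta(N)=\operatorname{Hom}(M,N)/\operatorname{Hom}(M,\alpha N)$ has projective dimension at most 1, and all composition factors of its radical have layer less than i.

Ringel deduces that Γ is left strongly quasi-hereditary, of global dimension at most $d(X)$.

**Proposition.** *For every non-zero module X, the algebra Γ has global dimension at most $\lfloor\|X\|/2\rfloor+1$.*

Proof. Put $w_i=\|M_i/M_{i+1}\|$. Let $h_i$ be the maximum of 1 and the projective dimensions of the simple Γ-modules of layer at most i. The properties of the modules Δ(N) give $h_0=h_1=1$ and $h_i\le h_{i-1}+1$. We claim that, for $i\ge2$,
$$w_{i-1}=1\quad\text{implies}\quad h_i\le h_{i-2}+1.$$

If no indecomposable module has layer $i-1$, this is clear. Otherwise there is exactly one, say L. The module $S=L/\alpha L$ is simple, and $\kappa=\operatorname{End}(S)$ is a residue field of k.

Let N have layer i. Every map $L\to N$ is radical, and αL is a summand of $M_i$. So every such map sends αL into αN. Consequently
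$$V=\operatorname{Hom}(L,N)/\operatorname{Hom}(L,\alpha N)$$
embeds into $\operatorname{Hom}(S,N/\alpha N)$ as a k-submodule, hence as a κ-subspace. Choose maps $f_1,\dots,f_m\colon L\to N$ representing a basis of V. They induce a monomorphism $S^m\to N/\alpha N$.

Since $\Delta(L)\subseteq\operatorname{Hom}(M,S)$ and $\Delta(N)\subseteq\operatorname{Hom}(M,N/\alpha N)$, they also induce a monomorphism
$$\Delta(L)^m\to\operatorname{rad}\Delta(N).$$
Its cokernel vanishes on L, so it has only composition factors of layer at most $i-2$. Thus rad Δ(N) has projective dimension at most $h_{i-2}$, and the top of Δ(N) has projective dimension at most $h_{i-2}+1$. As $h_{i-1}\le h_{i-2}+1$, the claim follows.

Next we show that, for $1\le i\le d(X)$,
$$h_i\le1+\left\lceil\frac{w_1+\dots+w_{i-1}}2\right\rceil.$$
This holds for $i\le2$. For $i\ge3$ we use induction. If $w_{i-1}\ge2$, we apply $h_i\le h_{i-1}+1$. If $w_{i-1}=1$, we apply the claim, together with $w_{i-2}+w_{i-1}\ge2$. For $i=d(X)$, the sum in the formula is at most $\|X\|-1$, and the proposition follows. ∎

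Taking X = Λ ⊕ DΛ, we obtain $\operatorname{rep.dim}\Lambda\le|\Lambda|+1$ in place of $2|\Lambda|$, where |Λ| is the length of Λ over k. This complements section 5 for algebras whose radical layers are small.

## Appendix. Historical remarks

The category $\mathcal C_1$ is due to Auslander [A]. Its endomorphism algebra was shown to be quasi-hereditary by Dlab and Ringel [DR]; for bounds on the global dimension of such algebras see also Tsukamoto [T]. Auslander also proved rep.dim Λ ≤ ℓ for self-injective algebras, and rep.dim Λ ≤ 3 for algebras with radical square zero.

Finiteness for all artin algebras is Iyama's theorem [I1, I2]. Ringel [R1] gave the proof via left strongly quasi-hereditary algebras, and Conde [C] gave one via the Gabriel–Roiter measure. Uniform bounds are known for special classes, for example the bound 3 for torsionless-finite algebras [R2] and, recently, for tame algebras over an algebraically closed field [CCWX]. We know of no earlier bound in terms of the Loewy length which is valid for all artin algebras, even for ℓ = 3.

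The first algebras of representation dimension greater than 3 were found by Rouquier [Rq1]. The localization argument of section 6 comes from [Rq2], [KK] and [O1]. Oppermann [O2] used one-point extensions to raise the representation dimension. In our example, extensions and coextensions are used together, so that the Beilinson algebra is distributed over the projective and the injective modules.

## References

[A] Auslander, M.: Representation dimension of Artin algebras. Queen Mary College Mathematics Notes (1971).

[B] Beilinson, A. A.: Coherent sheaves on Pⁿ and problems of linear algebra. Funct. Anal. Appl. 12 (1978), 214–216.

[C] Conde, T.: Gabriel–Roiter measure, representation dimension and rejective chains. arXiv:1903.05555.

[CCWX] Chen, L., Chen, Z., Wen, Y., Xia, W.: Auslander–Reiten translation and the representation dimension of tame algebras. arXiv:2611.41684.

[DR] Dlab, V., Ringel, C. M.: Every semiprimary ring is the endomorphism ring of a projective module over a quasi-hereditary ring. Proc. Amer. Math. Soc. 107 (1989), 1–5.

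[I1] Iyama, O.: Finiteness of representation dimension. Proc. Amer. Math. Soc. 131 (2003), 1011–1014.

[I2] Iyama, O.: Rejective subcategories of artin algebras and orders. arXiv:math/0311281.

[KK] Krause, H., Kussin, D.: Rouquier's theorem on representation dimension. Contemp. Math. 406 (2006), 95–103.

[O1] Oppermann, S.: Lower bounds for Auslander's representation dimension. Duke Math. J. 148 (2009), 211–249.

[O2] Oppermann, S.: Wild algebras have one-point extensions of representation dimension at least four. J. Pure Appl. Algebra 213 (2009), 1945–1960.

[R1] Ringel, C. M.: Iyama's finiteness theorem via strongly quasi-hereditary algebras. arXiv:0912.5001.

[R2] Ringel, C. M.: On the representation dimension of artin algebras. Bull. Inst. Math. Acad. Sinica (N.S.) 7 (2012), 33–70.

[Rq1] Rouquier, R.: Representation dimension of exterior algebras. Invent. Math. 165 (2006), 357–367.

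[Rq2] Rouquier, R.: Dimensions of triangulated categories. J. K-Theory 1 (2008), 193–256.

[T] Tsukamoto, M.: On an upper bound for the global dimension of Auslander–Dlab–Ringel algebras. arXiv:1805.08085.
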